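\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\def\w{\wedge}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\om{\omega}
\def\la{\lambda}
\def\ka{\kappa}
\def\ep{\varepsilon}
\def\db{\bar\partial}
\def\ip{\,\lrcorner\,}
\newcommand{\h}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gr}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Spin(7) metrics with K\"ahler quotient]{Spin(7) metrics with K\"ahler quotient:\\ classification, holonomy and incompleteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

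\begin{abstract}
We give the local classification of $\mathbb{T}^2$-invariant torsion free $Spin(7)$-structures whose quotient is K\"ahler, with no further hypothesis on the action. There are six families, each governed by one or two scalar PDEs, and Fowdar's metrics account for one family and part of another. We determine exactly which members have holonomy equal to $Spin(7)$, and obtain explicit examples of full holonomy in which no two generators of the action are orthogonal. We also prove that such an action has no singular orbits, and that the metric can be complete only if the generators are parallel.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $N^8$ carry a torsion free $Spin(7)$-structure $\Phi$ which is preserved by two commuting vector fields $X_1,X_2$. Where these are independent, the local quotient $P^6$ is an almost K\"ahler manifold. In this paper we find all such structures for which $P^6$ is K\"ahler. There are three main results.
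\begin{itemize}
\item Near each point of a dense open set, $\Phi$ has one of six normal forms. Conversely, every solution of the corresponding PDEs gives a torsion free structure with K\"ahler quotient (Theorem \ref{main}).
\item The holonomy is all of $Spin(7)$, except in two explicit degenerate situations (Theorem \ref{holonomy}).
\item $X_1\w X_2$ cannot vanish, and if $N^8$ is complete then $X_1$ and $X_2$ are parallel (Theorem \ref{complete}).
\end{itemize}

\medskip
\textbf{Motivation.} Apostolov and Salamon \cite{AS} described the $G_2$ metrics with a K\"ahler circle quotient. Fowdar \cite{F} took up the $Spin(7)$ problem and solved it under three extra hypotheses:
\begin{enumerate}
\item[(a)] $X_1$ and $X_2$ are orthogonal;
\item[(b)] the functions $s=|X_1|^{-1}$ and $y=|X_2|^{-1}$ Poisson commute on $P^6$;
\item[(c)] their Hamiltonian vector fields are proportional or orthogonal.
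\end{enumerate}
His results \cite[Corollary 4.4, Theorem 10.1]{F} generalise an example of Gibbons, L\"u, Pope and Stelle \cite{GLPS}. Full holonomy is checked there for individual examples by computing the curvature. It is reported in \cite[Remark 2.4]{F} that only metrics of smaller holonomy had been found without (a), and the paper ends by asking whether the metrics have smooth completions, possibly with a non-free action.

We shall see that (b) follows from (a), whereas (a) and (c) are real restrictions. Removing (c) enlarges the second of Fowdar's families to one depending on two functions of three variables. Removing (a) gives three more families with holonomy $Spin(7)$. The modulus $\tau$ of the torus fibres organises the classification: either $\tau$ is holomorphic, or it takes values in a hyperbolic geodesic, or it factors through a holomorphic map to a curve. The question about completions has a negative answer among Ricci-flat metrics.

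The equations for a general $\mathbb{T}^2$-invariant $Spin(7)$-structure were written down by Cavalleri \cite{Cav}. He used them to construct complete metrics of full holonomy, so the K\"ahler hypothesis in Theorem \ref{complete} is essential. Structures with $\mathbb{T}^3$ or $\mathbb{T}^4$ symmetry, which include some of ours, are treated from a different point of view in \cite{M,MS}. Our normal forms use the familiar description of K\"ahler metrics with Hamiltonian symmetries, cf.\ \cite{Cal,PP}, and the proof of incompleteness follows the method of Cheng and Yau \cite{CY,Y}.

\medskip
\textbf{Outline of paper.} Sections \ref{s2} and \ref{s3} turn $d\Phi=0$ into a system on the K\"ahler manifold $P^6$. Section \ref{s4} solves it when $\tau$ is holomorphic or the generators are orthogonal, and section \ref{s5} treats all other cases. The classification is stated in section \ref{s6}. We compute the holonomy in section \ref{s7}, give examples in section \ref{s8}, and study completeness in section \ref{s9}.

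\section{$\mathbb{T}^2$-reduction with arbitrary generators}\label{s2}

\subsection{The basics}
Manifolds are connected, and holonomy means restricted holonomy. We use the following standard facts about a torsion free $Spin(7)$-structure, cf.\ \cite[Chapters 3 and 10]{J}.
\begin{enumerate}
\item[(S1)] The metric $g_\Phi$ is Ricci-flat. Hence $g_\Phi$, $\Phi$ and all Killing fields are real analytic \cite{DK}, and the holonomy can be computed on any open subset.
\item[(S2)] The holonomy is a proper subgroup of $Spin(7)$ if and only if there is locally a non-zero parallel section of $TN$ or of $\Lambda^2_7$. Indeed, the proper subgroups that occur and fix no vector are $SU(4)$, $Sp(2)$ and $SU(2)\times SU(2)$, and each fixes a second spinor in $S^+\cong\R\oplus\Lambda^2_7$.
\item[(S3)] A closed section of $\Lambda_7^2$ of constant length is parallel. Indeed it is also coclosed, and the Hodge Laplacian equals $\nabla^*\nabla$ on $\Lambda^2_7$.
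\end{enumerate}
Recall also that two pointwise proportional Killing fields are linearly dependent over $\R$.

On a K\"ahler threefold we write $\om=\frac i2\partial\db K$ and $K_j=\partial K/\partial z_j$. The Hermitian product on $T^{1,0}$ is $\h{\partial_j}{\partial_k}=K_{j\bar k}$, linear in the first entry. The letters $e,e'$ denote $(1,0)$-vectors. For a complex function $g$ we define the $(1,0)$-field $\gr g$ by $\h{\gr g}{e}=\bar e(g)$, so that $\gr g\ip\om=\frac i2\db g$ and $\gr K_j=\partial_j$. We put
\[\dv Z=\tr(e\mapsto\nabla_eZ),\qquad \square=\dv\gr,\qquad R_j=z_j+\bar z_j .\]
The norm on $(3,0)$-forms is $|dz_{123}|^2=1/\det(K_{j\bar k})$. For $f,f'\in\C^2$ we set $[f,f']=f_1f_2'-f_2f_1'$ and $\delta(f)=\Im(\bar f_1f_2)$, so that $[\bar f,f]=2i\delta(f)$. Until section \ref{s9} all arguments are local, and we shrink domains freely.

\begin{Lemma}\label{potential}
Let $g_j$ be one or two functions such that the fields $Y_j=\gr g_j$ are holomorphic. If there are two, then the Lie bracket of $Y_1,Y_2$ is $\gr(Y_1g_2-Y_2g_1)$. If the $Y_j$ are pointwise independent and $Y_jg_k=Y_kg_j$, then there are holomorphic coordinates and a K\"ahler potential with $Y_j=\partial_j$ and $g_j=K_j$. If moreover $g_j$ is real, then $K$ depends on $z_j$ only through $R_j$.
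\end{Lemma}
\begin{proof}
The contraction of the bracket with $\om$ is
\[\mathcal L_{Y_1}(Y_2\ip\om)-Y_2\ip\mathcal L_{Y_1}\om=\tfrac i2\db(Y_1g_2-Y_2g_1).\]
So under the second hypothesis we may take $Y_j=\partial_j$. For any potential $K$, the functions $g_j-K_j$ are holomorphic and $\partial_k(g_j-K_j)$ is symmetric in $j,k$. Thus $g_j-K_j=\partial_jh$ with $h$ holomorphic, and we replace $K$ by $K+h+\bar h$. If $g_j$ is real then $K_j=K_{\bar j}$.
\end{proof}

\subsection{The general setup}
Let $X_1,X_2$ be commuting, pointwise independent vector fields preserving $\Phi$, and let $\mathfrak t$ be their real span. Let $\theta^1,\theta^2$ be the dual $1$-forms which vanish on $\mathfrak t^\perp$, and put
\[F^i=d\theta^i,\qquad t=|X_1\w X_2|^{-1/2},\qquad \rho=\log t,\qquad \om=X_2\ip X_1\ip\Phi .\]
Since $Spin(7)$ acts transitively on orthonormal pairs with stabiliser $SU(3)$, the local quotient $P^6$ has an $SU(3)$-structure $(J,\om,\Omega)$ such that
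\begin{equation}\label{su4}
\Phi=\tfrac12\big(\tfrac i2\theta\w\bar\theta+t^2\om\big)^2+\Re(\theta\w t^3\Omega),\qquad g_\Phi=|\theta|^2+t^2g_\om .
\end{equation}
Here $\theta=h_1\theta^1+h_2\theta^2$ for complex functions with $\Im(\bar h_1h_2)=t^{-2}$. Thus $\Phi=\theta^1\w\theta^2\w\om+\theta^i\w\psi_i+\frac12t^4\om^2$, where $\psi_i=\Re(h_it^3\Omega)$. The equation $d\Phi=0$ says that $d\om=0$ and
\begin{equation}\label{closed}
d\psi_1=-F^2\w\om,\qquad d\psi_2=F^1\w\om,\qquad F^i\w\psi_i+\tfrac12d(t^4)\w\om^2=0 .
\end{equation}
Now $J$ is integrable exactly when $(d\Omega)^{2,2}=0$, and wedging with $\om$ is injective on $2$-forms. We deduce:

\begin{Lemma}\label{integrable}
If $d\Phi=0$, then $P^6$ is K\"ahler if and only if $F^1$ and $F^2$ have no $(1,1)$-component.
\end{Lemma}

\section{The K\"ahler reduction}\label{s3}

\subsection{The first reduction}
Assume that $P^6$ is K\"ahler, and choose a holomorphic volume form $\Theta$. Then $\psi_i=\Re(f_i\Theta)$ for a map $f:P^6\to\C^2$, and (\ref{su4}) becomes
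\begin{equation}\label{Phi}
\begin{gathered}
\Phi=\theta^1\w\theta^2\w\om+\Re(f_i\theta^i\w\Theta)+\tfrac12t^4\om^2,\\
g_\Phi=\frac{|f_1\theta^1+f_2\theta^2|^2}{t^2\delta(f)}+t^2g_\om ,
\end{gathered}
\end{equation}
with $t^4=\delta(f)|\Theta|^2$. The modulus of the fibres is $\tau=f_2/f_1$, which lies in the upper half plane.

Put $Z_i=\gr f_i$. Contracting $\om\w\Theta=0$ with $Z_i$ gives $d(f_i\Theta)=2i(Z_i\ip\Theta)\w\om$. So the first two equations in (\ref{closed}) read
\begin{equation}\label{curv}
F^1=\Re(2iZ_2\ip\Theta),\qquad F^2=-\Re(2iZ_1\ip\Theta).
\end{equation}
These forms are closed exactly when the $Z_i$ are holomorphic and preserve $\Theta$. The $(2,3)$-component of $F^i\w\psi_i$ is
\[\tfrac i2(\bar f_1Z_2-\bar f_2Z_1)\ip(\Theta\w\bar\Theta)=i|\Theta|^2\,[\bar f,\db f]\w\om^2 .\]
So the last equation in (\ref{closed}) is $[\bar f,f]\,\db\rho=[\bar f,\db f]$. This proves the following.

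\begin{Prop}\label{system}
Locally, the torsion free $Spin(7)$-structures with K\"ahler quotient are exactly those given by (\ref{Phi}) and (\ref{curv}), where $t>0$ and
\begin{gather}
Z_1,Z_2\text{ are holomorphic and preserve }\Theta,\label{K1}\\
t^4=\delta(f)|\Theta|^2,\label{K2}\\
[\bar f,\db(f/t)]=0.\label{K3}
\end{gather}
\end{Prop}

\begin{Rem}\label{gauge}
If $f=te^{\chi}(1,\tau)$, then (\ref{K3}) says that $\db\chi=\db\tau/(\bar\tau-\tau)$. Two solutions $\chi$ differ by a holomorphic function. Hence \emph{every} nowhere zero multiple $f$ of $(1,\tau)$ satisfying (\ref{K3}) arises from some choice of $\Theta$.
\end{Rem}

\subsection{The structure equations}
Let $u=f/\sqrt{\delta(f)}$. As $[\bar u,u]=2i$, we have
\[du=iQ\,u+\pi\,\bar u\]
for a real $1$-form $Q$ and a complex $1$-form $\pi$. Moreover $d\tau=-2i\pi/u_1^2$. We allow $u$ to be multiplied by any smooth phase $e^{i\phi}$. An object has \emph{weight} $k$ if it is then multiplied by $e^{ik\phi}$, and on such objects we use the derivative $D=\nabla-ikQ$, also in $\dv$. The form $\pi$ has weight $2$, and $d^2u=0$ gives
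\begin{equation}\label{MC}
D\pi=0,\qquad i\,dQ=\pi\w\bar\pi .
\end{equation}
Define $(1,0)$-fields $a,b,c$ of weights $0,2,-2$ by
\[a=\gr\rho,\qquad \pi(\bar e)=\h be,\qquad \pi(e)=\h ec ,\]
and put
\[Ae=D_ea,\qquad Be=D_eb,\qquad m=\h ab,\qquad n=\h ac,\qquad q=|b|^2 .\]
The endomorphism $A$ is Hermitian, and $\tau$ is holomorphic exactly when $b=0$.

\begin{Lemma}
We have $b\w c=0$, $D_ec=B^*e$ and
\begin{gather}
D_{\bar e}a=-\h ae a-\h ce b,\qquad D_{\bar e}b=-\h ae b-\h be a,\label{dbar}\\
\tr A=-3|a|^2-|b|^2,\qquad \tr B=-n-3\bar m.\label{trace}
\end{gather}
\end{Lemma}
\begin{proof}
Write $f=te^\chi u$ with $\chi$ real. By (\ref{K3}), $iQ=\partial\chi-\db\chi$ and
\begin{equation}\label{Z}
Z=(Z_1,Z_2)=te^\chi(ua+\bar ub).
\end{equation}
A holomorphic field $Y$ preserves $\Theta$ exactly when $\dv(|\Theta|^2Y)=0$, and $|\Theta|^2=t^2e^{-2\chi}$. So (\ref{K1}) becomes
\[D_{\bar e}\big(t(ua+\bar ub)\big)=0,\qquad \dv\big(t^3(ua+\bar ub)\big)=0 .\]
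Expand using $Du=\pi\bar u$ and compare the coefficients of $u$ and $\bar u$. This gives (\ref{dbar}) and (\ref{trace}). The Hessian $\h{D_{\bar e}a}{e'}$ is symmetric, so $b\w c=0$. Finally, $D_ec=B^*e$ is the $(1,1)$-part of $D\pi=0$.
\end{proof}

Where $b\ne0$ we write $a^\perp$ for the component of $a$ orthogonal to $b$. By (\ref{dbar}), the Lie bracket of $b$ and $\bar b$ satisfies
\begin{equation}\label{bracket}
\mathcal L_b\bar b\equiv q\,(a^\perp-\bar a^\perp)\mod b,\bar b .
\end{equation}

\section{Further reduction I}\label{s4}

\subsection{Holomorphic modulus}\label{s41}
Suppose that $b\equiv0$. By Remark \ref{gauge} we may take $f=t(1,\tau)$. If $t$ is constant we rescale the $X_i$ so that $t=1$. In coordinates with $\Theta=dz_{123}$, the only remaining equation is $\det(K_{j\bar k})=\Im\tau$.

Where $dt\neq0$ we have $Z_1=\gr t$ and $Z_2=\tau Z_1$. Both preserve $\Theta$, so $Z_1\tau=0$. By Lemma \ref{potential} we have $t=K_1$ with $K=K(R_1,z_2,z_3)$, and $\tau=\tau(z_2,z_3)$. The coefficient of $\Theta$ does not depend on $z_1$, so a change of $z_3$ gives $\Theta=dz_{123}$. Then (\ref{K2}) is $t^2\det(K_{j\bar k})=\Im\tau$.

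\subsection{Orthogonal generators}\label{s42}
Suppose that $X_1\perp X_2$, that is, $\tau\in i\R$. This can be arranged by a change of basis exactly when $\tau$ takes values in a hyperbolic geodesic. Put $s=|X_1|^{-1}$ and $y=|X_2|^{-1}$. Then $t^2=sy$, and by Remark \ref{gauge} we may take $f=(y,is)$. Hence $|\Theta|^2=sy$.

By (\ref{K1}), the Hamiltonian vector field of $y$ preserves $\Theta$. It also preserves $\om$ and $y$. It therefore preserves $|\Theta|^2$, and so it preserves $s$. Thus hypothesis (b) of the introduction is automatic. Equivalently, $(\gr y)s=(\gr s)y$, and this function is real.

Where $\gr y$ and $\gr s$ are independent, Lemma \ref{potential} gives $y=K_1$ and $s=K_2$ with $K=K(R_1,R_2,z_3)$. If they are dependent on an open set and not both zero, then their ratio is real and holomorphic, hence constant. In that case $s$ and $y$ are affine functions of $K_1$, with $K=K(R_1,z_2,z_3)$. In both cases we can arrange that $\Theta=dz_{123}$, and (\ref{K2}) is $sy\det(K_{j\bar k})=1$.

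\section{Further reduction II}\label{s5}

The key to the classification is that in all remaining cases $P^6$ fibres over a curve.

\begin{Prop}\label{fibration}
Suppose that $b\neq0$ on an open set, and that $\tau$ maps no open subset of it into a geodesic. Then on a smaller open set there is a holomorphic submersion $w$ to $\C$, with $\ker\partial w=b^\perp$, such that $\tau$ and the form $(m/q)\,\pi^{0,1}$ are pulled back by $w$.
\end{Prop}

As $b\neq0$, we may assume that $d\tau$ has constant real rank one or two. We prove the proposition separately in the two cases.

\subsection{Rank one}\label{s51}
Choose the phase of $u$ and a real function $r$ so that $u=u(r)$ and $\pi=dr$. Then $b=c=\gr r$ and $Q=-\frac12\ka(r)\,dr$ for some function $\ka$. Let $He=\nabla_eb$, which is Hermitian. Equations (\ref{dbar}) and (\ref{trace}) give
\begin{gather}
\nabla_{\bar e}b=-\h aeb-\h bea-i\ka\h beb,\notag\\
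\tr H=-4\Re m,\qquad \ka q=2\Im m.\label{kappa}
\end{gather}
If $\ka\equiv0$ then $u'=\bar u$. Hence $u=e^ru_++ie^{-r}u_-$ with $u_\pm\in\R^2$, and $\tau$ lies in a geodesic. So we may assume that $\ka\ne0$.

Let $\vartheta(r)$ be a primitive of $\ka$. By Remark \ref{gauge} we can take $f=te^{i\vartheta/2}u$, and then $|\Theta|^2=t^2$. Using (\ref{kappa}),
\[Z_1f_2-Z_2f_1=t^2e^{i\vartheta}[u,\bar u](m-\bar m)=2W,\qquad W:=t^2\ka q\,e^{i\vartheta}.\]
By Lemma \ref{potential}, $\gr W$ is holomorphic and preserves $\Theta$. For $Y=\gr\log W$ and $\ep=\h Yb$ this says that
\begin{equation}\label{Y}
\nabla_{\bar e}Y=-\h YeY,\qquad \dv Y+|Y|^2+2i\ka\ep+2\h Ya=0 .
\end{equation}
From $\gr q=Hb-qa-(m+i\ka q)b$ we get
\[Y=a+\frac{Hb}q+\Big(\frac{\ka'}\ka-\frac mq\Big)b,\qquad \ep=\frac{\h{Hb}b}q+\frac{q\ka'}\ka\in\R .\]
The complex Hessian of $\vartheta=\Im\log W+\text{const}$ is $H_\vartheta=\ka H+\ka'\h\cdot bb$. Hence
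\[\Im\h{\nabla_bY}b=\ka q\ep,\qquad \Im\dv Y=\ka'q-4\ka\Re m.\]
Now the function
\begin{align*}
(b+\bar b)\ep&=\h{\nabla_bY}b-\ep^2+\h Y{Hb+\nabla_{\bar b}b}\\
&=\h{\nabla_bY}b-\ep^2+q\,\h Y{Y-2a-(\ka'/\ka+i\ka)b}
\end{align*}
is real, so $\Im\h Ya=\ka\ep$. The imaginary part of the second equation in (\ref{Y}) then gives
\begin{equation}\label{eps}
\ep=\Re m-\frac{q\ka'}{4\ka}.
\end{equation}
Define
\[w=\log\big(tq|\ka|^{5/4}\big)+\tfrac{3i}2\vartheta,\qquad v=\gr w=Y-a+\Big(\frac{\ka'}{4\ka}+\frac{i\ka}2\Big)b .\]
By (\ref{kappa}) and (\ref{eps}) we have $\h vb=0$. It follows that
\[Hb=qv+(\ep-q\ka'/\ka)\,b,\qquad H_\vartheta b=\ka(qv+\ep b).\]

We claim that $v=0$. Put $\eta=\h va$ and $Se=\nabla_ev$, so that $S-S^*=3iH_\vartheta$. Differentiate $\h vb=0$ along $e$ and along $\bar e$, and use the symmetry of $\h{\nabla_{\bar e}v}{e'}$. This gives $S^*b=\bar\eta b$ and $\nabla_{\bar b}v=-Hv$. Since $Sb=\bar\eta b+3iH_\vartheta b$ and $\h{Sb}b=\eta q$, we obtain
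\begin{equation}\label{eta}
\Im\eta=\tfrac32\ka\ep,\qquad Sb=\eta b+3i\ka qv .
\end{equation}
The gradient of the identity $i\ka q+\bar m-m=0$ gives $Ab-Ha\equiv-i\ka Hb$ modulo $b$. Therefore
\begin{align*}
b(\eta)&=\h{Sb}a+\h v{\nabla_{\bar b}a}=3i\ka q\eta,\\
\bar b(\eta)&=\h v{Ab-Ha}=i\ka q|v|^2,\\
\bar b(\ka\ep)&=\ka'q\ep+\ka\big(\h Y{Hb}-\ep^2\big)=\ka q\,(|v|^2+\bar\eta).
\end{align*}
Applying the real vector field $b+\bar b$ to the first equation in (\ref{eta}) now yields
\[\ka q\,(3\Re\eta+|v|^2)=3\ka q\,(|v|^2+\Re\eta).\]
So $v=0$, which means that $w$ is holomorphic. Then $\partial w=3i\ka\,\partial r$, and $r$ is a function of $\Im w$. Finally $\ep=0$ by (\ref{eta}), so $m/q=\ka'/(4\ka)+i\ka/2$ is a function of $r$. This proves Proposition \ref{fibration} in rank one.

\subsection{Rank two}
Take $u=(1,\tau)/\sqrt{\Im\tau}$, so that $Q$ and $\pi$ are pulled back by $\tau$. Write
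\[c=\la b,\qquad \sigma=1-|\la|^2,\qquad \ell=m/q .\]
The weights of $\la$ and $\ell$ are $-4$ and $-2$. Rank two means that $\sigma\neq0$. The fibres of $\tau$ are then complex surfaces with tangent space $b^\perp$. It suffices to show that $\la$ and $\ell$ are constant on these fibres. Indeed, the form $\bar\pi-\la\pi$, which has type $(1,0)$, then descends and defines a complex structure on the image of $\tau$. We take $w$ to be a holomorphic coordinate for it.

\smallskip
\emph{Step 1: the fibres.} For every $e$ we have
\begin{equation}\label{Bstar}
B^*e-\la Be=(D_e\la)\,b .
\end{equation}
As $|\la|\neq1$, it follows that $\h{Be}{e'}=0$ for $e,e'\perp b$. The mixed components of (\ref{Bstar}) then give, for $e\perp b$,
\begin{equation}\label{mixed}
\h e{Bb}=\frac{q\,e(\la)}\sigma,\qquad Be=\frac{\bar\la\,e(\la)}\sigma\,b .
\end{equation}
For such $e$ we also have $D_{\bar e}a=-\h aea$ and $D_{\bar e}b=-\h aeb$. So the fibres are totally geodesic, and $\ell$ and $tb$ are holomorphic along them. The $(2,0)$-part of $D\pi=0$ says that $\h{D_{\bar e}c}{e'}$ is symmetric, so $\la$ is also holomorphic along the fibres. It then follows from (\ref{mixed}) that $t\sigma q$ is constant on them.

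Write $f=te^\chi u$. By (\ref{K3}), $\chi$ is holomorphic along the fibres. So $tb\ip e^\chi\Theta$ is a holomorphic volume form on each fibre. Its squared norm is $t^4q$, which is a constant multiple of $t^3/\sigma$. Hence the Ricci form of a fibre is $i\partial\db(3\rho-\log|\sigma|)$.

Let $E$ be the complex vector field orthogonal to the fibres with $\pi(E)=1$ and $\bar\pi(E)=0$. It has weight $-2$, and $b=q(\bar E+\bar\la E)$. The flows of $\Re E$ and $\Im E$ map fibres to fibres. They preserve the fibre metrics because the fibres are totally geodesic, and they preserve the fibre K\"ahler forms because $d\om=0$. Consequently $D_E\la$ and $D_{\bar E}\la$ are holomorphic along the fibres, and $E(3\rho-\log|\sigma|)$ is pluriharmonic along the fibres.

By (\ref{trace}), the trace of (\ref{Bstar}) is
\begin{equation}\label{T}
D_{\bar E}\la+\bar\la D_E\la=2\la\bar\ell-(3-|\la|^2)\,\ell .
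\end{equation}
If $\la$ is constant on the fibres, then so is the left side. The holomorphic and antiholomorphic terms on the right are then separately constant, so $\ell$ is constant on the fibres and we are done. We therefore assume that $\la$ and its differential along the fibres are nowhere zero, and seek a contradiction.

\smallskip
\emph{Step 2: $\ell$ is affine in $\la$.} Rewrite (\ref{T}) as $\bar\ell=M_0+\bar\la M_1$, where
\[M_0=\frac{D_{\bar E}\la+3\ell}{2\la},\qquad M_1=\frac{D_E\la-\la\ell}{2\la}\]
are holomorphic along the fibres. On a fibre we get $d\bar\ell=M_1d\bar\la$, so $M_1$ is also antiholomorphic. Hence $M_1$, and then $M_0$, is constant on the fibres. Thus there are functions $\ell_0,\ell_1$ of $\tau$ with
\[\ell=\ell_0+\ell_1\la,\qquad D_{\bar E}\la=2\bar\ell_0\la-3\ell,\qquad D_E\la=\la(\ell+2\bar\ell_1).\]
From $\ell=E\rho+\la\bar E\rho$ we get $E\rho=(\ell-\la\bar\ell)/\sigma$. Therefore
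\begin{align*}
E(3\rho-\log|\sigma|)&=\frac{3\ell-6\la\bar\ell+|\la|^2(\ell+2\ell_0+2\bar\ell_1)}\sigma\\
&\equiv\frac{(6\ell_0-4\bar\ell_1)+(4\ell_1-6\bar\ell_0)\la}{1-|\la|^2}
\end{align*}
modulo functions holomorphic in $\la$. The last expression is harmonic in $\la$ only if its numerator vanishes. So $\ell_0=2\psi$ and $\ell_1=3\bar\psi$ for a function $\psi$ of $\tau$, of weight $-2$. That is,
\begin{equation}\label{psi}
\ell=2\psi+3\bar\psi\la,\qquad D_{\bar E}\la=-6\psi-5\bar\psi\la,\qquad D_E\la=8\psi\la+3\bar\psi\la^2 .
\end{equation}

\smallskip
\emph{Step 3: the contradiction.} For a function $g$ of weight $k$, (\ref{MC}) and (\ref{bracket}) give
\begin{equation}\label{comm}
D_ED_{\bar E}g-D_{\bar E}D_Eg=-kg-\frac{(a^\perp-\bar a^\perp)g}{q\sigma}.
\end{equation}
Next apply $D_{\bar b}$ to $a=\ell b+a^\perp$ and pair with $b$. By (\ref{dbar}) and (\ref{mixed}),
\[D_E\ell+\la D_{\bar E}\ell=\ell^2-\la+\frac{a^\perp(\la)}{q\sigma}.\]
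Adding (\ref{comm}) for $g=\la$ gives
\[D_E\ell+\la D_{\bar E}\ell+D_ED_{\bar E}\la-D_{\bar E}D_E\la=\ell^2+3\la .\]
Put $\Psi=D_{\bar E}\psi$. By (\ref{psi}), the left side is
\[48\psi^2-4D_E\psi+(42|\psi|^2-6\Psi-2\bar\Psi)\la+9\bar\psi^2\la^2 .\]
Comparing powers of $\la$, we find
\begin{equation}\label{over}
D_E\psi=11\psi^2,\qquad 8\Psi=30|\psi|^2-3 .
\end{equation}
In particular $\psi\not\equiv0$, and $E|\psi|^2=\psi(11|\psi|^2+\Psi)$. Where $\psi\ne0$, equation (\ref{comm}) for $g=\psi$ becomes
\[\tfrac{15}4(11|\psi|^2+\Psi)-22\Psi=2 .\]
With (\ref{over}) this is a non-trivial linear equation for $|\psi|^2$. So $|\psi|^2$ is constant, and $\Psi=-11|\psi|^2$. Then $\Psi=-1/11$ and $|\psi|^2=1/121$, which contradicts (\ref{over}). This completes the proof of Proposition \ref{fibration}.

\subsection{Separation of variables}\label{s53}
We now integrate the system in the situation of Proposition \ref{fibration}. The form $\mu=2\Re\big((m/q)\pi^{0,1}\big)$ is the component of $d\rho$ normal to the fibres of $w$, and it is a pullback. By (\ref{bracket}),
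\[d\mu(b,\bar b)=(d\rho-\mu)(\mathcal L_b\bar b)=q\,(a^\perp-\bar a^\perp)\rho=0 .\]
So $\mu=\frac14d\log V$ for a positive function $V(w)$. The function $x=tV^{-1/4}$ then has gradient tangent to the fibres.

Solving the equation of Remark \ref{gauge} in the single variable $w$, we arrange that $f=x\gamma(w)$, with $\gamma$ smooth. Since $b\ne0$ we have $[\gamma,\gamma_{\bar w}]\neq0$. The function $Z(w)=x|\gr\bar w|^2\gamma_{\bar w}$ is holomorphic. So the real function $x|\gr\bar w|^2$ is constant on the fibres, and we write it as $1/G_{w\bar w}$ with $G(w)$ real. Then
\begin{equation}\label{gamma}
\gamma=\alpha\,G_w+\beta,\qquad [\alpha,\beta]\neq0,
\end{equation}
where $\alpha=Z(w)$ and $\beta$ are holomorphic $\C^2$-valued functions of $w$. Thus
\[Z=\beta\gr x+\alpha\gr(xG_w),\]
and both gradients are holomorphic. They satisfy the symmetry condition of Lemma \ref{potential}, because $\gr x\perp\gr\bar w$. They send $w$ to $0$ and $1$ respectively, so we can take $w=z_3$ as one of the coordinates.

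Where $dx\ne0$, Lemma \ref{potential} gives $K_1=x$ and $K_3=xG_w$. Hence $K=L(R,z_2)$ with $R=R_1+G(w)$, and $Z=\beta\partial_1+\alpha\partial_3$. Write $\Theta=e^hdz_{123}$. Then (\ref{K1}) says that
\[\alpha'+\alpha\,\partial_3h+\beta\,\partial_1h=0 .\]
So $\partial_1h$ and $\partial_3h$ depend only on $w$, and $h=kz_1+h_2(z_2)+h_3(w)$ with $k$ constant. We absorb $h_2$ into the coordinate $z_2$ and $e^{h_3}$ into $\gamma$. This leaves
\begin{equation}\label{ab}
\alpha'+k\beta=0 .
\end{equation}
By (\ref{K2}), $|\Theta|^2$ is independent of $\Im z_1$, so $k$ is real. Equation (\ref{K2}) now reads
\[e^{-kR}L_R^3\,(L_{RR}L_{2\bar2}-|L_{R2}|^2)=\frac{e^{-kG}\delta(\gamma)}{V\,G_{w\bar w}} .\]
The left side depends only on $(R,z_2)$ and the right side only on $w$. Both are therefore constant, and we rescale $z_2$ to make the constant $1$. Together with (\ref{K3}) this gives
\begin{equation}\label{curve}
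V\,G_{w\bar w}=e^{-kG}\delta(\gamma),\qquad V_{\bar w}=-2i\,e^{-kG}[\bar\gamma,\alpha].
\end{equation}

If $x$ is constant, we scale $V$ so that $x=1$. Lemma \ref{potential} gives $K=G(w)+L(z_1,z_2)$ and $Z=\alpha\partial_3$. Now $\partial_3h$ depends only on $w$, so we can arrange as above that $\Theta=dz_{123}$. Separating variables again gives $\det(L_{j\bar k})=1$, together with (\ref{ab}) and (\ref{curve}) for $k=0$.

\section{The classification}\label{s6}

\subsection{The six families}
By \emph{curve data} we mean a constant $k\in\R$, holomorphic maps $\alpha,\beta$ from a domain in the $w$-plane to $\C^2$, and real functions $G,V$ there with $G_{w\bar w}>0$ and $V>0$, which satisfy (\ref{gamma}), (\ref{ab}) and (\ref{curve}). We can now collect the results of the last two sections. In the statement $K$ and $L$ are smooth real functions, and $w=z_3$.

\begin{Th}\label{main}
Let $\Phi$ be a torsion free $Spin(7)$-structure, preserved by commuting and pointwise independent vector fields $X_1,X_2$, whose quotient is K\"ahler. Near each point of a dense open set, after a change of basis of $\mathfrak t$, it is given by (\ref{Phi}) and (\ref{curv}) with $\om=\frac i2\partial\db K$ and data of one of the following types. Here $\Theta=dz_{123}$, except in type VI.
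\begin{enumerate}
\item[\textbf{I.}] $t=1$ and $f=(1,\tau)$, where $\tau$ is holomorphic and $\det(K_{j\bar k})=\Im\tau$.
\item[\textbf{II.}] $K=K(R_1,z_2,z_3)$, $t=x=K_1$ and $f=x(1,\tau)$, where $\tau(z_2,z_3)$ is holomorphic and
\[x^2\det(K_{j\bar k})=\Im\tau .\]
\item[\textbf{III.}] $K=K(R_1,z_2,z_3)$, $t^2=sy$ and $f=(y,is)$, where $s,y>0$ are affine functions of $x=K_1$, not both constant, and
\[sy\det(K_{j\bar k})=1.\]
\item[\textbf{IV.}] $K=K(R_1,R_2,z_3)$, $t^2=sy$ and $f=(y,is)$, where $y=K_1>0$, $s=K_2>0$ and
\[K_1K_2\det(K_{j\bar k})=1.\]
\item[\textbf{V.}] $K=G(w)+L(z_1,z_2)$, $t^4=V$ and $f=\gamma$, for curve data with $k=0$, where $L$ is a hyperK\"ahler potential: $\det(L_{j\bar k})=1$.
\item[\textbf{VI.}] $K=L(R_1+G(w),z_2)$, $t^4=x^4V$, $f=x\gamma$ and $\Theta=e^{kz_1}dz_{123}$, for any curve data, where $x=L_R>0$ and $L(R,z_2)$ satisfies
\[L_R^3\,(L_{RR}L_{2\bar2}-|L_{R2}|^2)=e^{kR}.\]
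\end{enumerate}
Conversely, any such data with $\om>0$ and $t>0$ define locally a torsion free $Spin(7)$-structure with K\"ahler quotient.
\end{Th}
\begin{proof}
Every non-empty open set contains a smaller one on which $b\equiv0$, or $\tau$ lies in a geodesic, or the conclusion of Proposition \ref{fibration} holds. Subsections \ref{s41}, \ref{s42} and \ref{s53} then give one of the six forms on a still smaller open set. So the set of points near which a normal form exists is open and dense.

For the converse we use Proposition \ref{system}. In the six cases $(Z_1,Z_2)$ is
\[0,\quad(1,\tau)\partial_1,\quad(y',is')\partial_1,\quad(\partial_1,i\partial_2),\quad\alpha\partial_3,\quad\beta\partial_1+\alpha\partial_3 ,\]
so (\ref{K1}) holds. In types I--IV the stated equation is (\ref{K2}), and (\ref{K3}) holds identically. In types V and VI, (\ref{K2}) and (\ref{K3}) follow from (\ref{curve}) and the equation for $L$.
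\end{proof}

\begin{Rem}
Type I consists of the semi-flat Calabi--Yau metrics, as in \cite{GSVY}. Type III is the family of \cite[Corollary 4.4]{F}, together with the products of a line and a metric of \cite{AS}. The family of \cite[Theorem 10.1]{F} is the part of type IV where $K_{R_1R_2}=0$. In types II, V and VI, no basis of $\mathfrak t$ is orthogonal unless $\tau$ lies in a geodesic. The families overlap in special cases.
\end{Rem}

\subsection{A general local existence result}
The second equation in (\ref{curve}) can be integrated explicitly. For a real constant $C$,
\[V=\begin{cases}C-\frac4k\,e^{-kG}\delta(\alpha)&\text{if }k\neq0,\\[2pt] C+4\delta(\alpha)G+4\Im\int[\bar\alpha,\beta]\,dw&\text{if }k=0.\end{cases}\]
So for given $k,\alpha,\beta$, the system (\ref{curve}) is a single semilinear elliptic equation for $G$. The map $G_w\mapsto\tau$ is a M\"obius transformation, so the inequalities $\delta(\gamma)>0$ and $V>0$ can be arranged at any point. Each equation for $K$ or $L$ can be solved for the second derivative in $\Re z_1$ or $R$, whose coefficient is positive. The Cauchy--Kovalevskaya theorem therefore gives the following.

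\begin{Cor}
Each of the equations for $K$, $L$ and $G$ has a unique local analytic solution for any analytic Cauchy data satisfying the positivity conditions. In particular all six types occur, and type IV depends on two functions of three variables.
\end{Cor}

The value of $G_{ww}$ at a point is free, so $d\tau$ has rank two for generic curve data.

\section{The holonomy}\label{s7}

\subsection{The derivatives of the generators}
For $X=r^iX_i\in\mathfrak t$ put $\xi=r^iu_i$ and
\[p=p_X=\xi a-\bar\xi b,\qquad \tilde p=\tilde p_X=\bar\xi a-\xi c .\]
At each point, $X\mapsto\xi$ identifies $\mathfrak t$ with $\C$. By (\ref{curv}) and (\ref{Z}), the forms $F^1,F^2$ are linearly independent at a point exactly when $p_X\neq0$ there for all $X\ne0$.

\begin{Lemma}\label{ptilde}
If $\tilde p_X$ vanishes on an open set, then so does $p_X$.
\end{Lemma}
\begin{proof}
If $a\equiv0$ then $b\equiv0$ by (\ref{trace}). So we may assume that $a\neq0$ and $X\ne0$. Then $\xi c=\bar\xi a$, and $\bar\xi b=h\xi a$ for a function $h$, since $b\w c=0$. Using $D\xi=\pi\bar\xi$ and (\ref{trace}),
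\[0=\dv\tilde p=\xi m+\bar\xi\tr A-\bar\xi|c|^2-\xi\,\overline{\tr B}=\bar\xi|a|^2(4\bar h-3-|h|^2).\]
So $h\equiv1$ or $h\equiv3$. In the second case $0=\dv(3\xi a-\bar\xi b)=-32\,\xi|a|^2$, which is false.
\end{proof}

Fix a point. Rescale the $X_i$ and $\Theta$ by constants so that $t=1$ and $f=u$ there. We identify the tangent space of $N$ with $\C\oplus\C^3$, using $u_i\theta^i$ and a unitary frame of $T^{1,0}P$ in which $\Theta$ is the determinant. Let $\times$ be the complex bilinear cross product on $\C^3$. We claim that $M_X=\nabla X$ is given by
\begin{equation}\label{M}
M_X(\eta,e)=\big(-\h pe-\h e{\tilde p},\ \ \bar\eta p+\eta\tilde p-\overline{p\times e}\,\big).
\end{equation}
Indeed, for $X'\in\mathfrak t$ the vector $\nabla_{X'}X$ is $-\frac12$ times the Riemannian gradient of $g_\Phi(X,X')=t^{-2}\Re(\xi\bar\xi')$. This gives $\nabla_{X'}X=\bar\xi'p+\xi'\tilde p$. On horizontal vectors, (\ref{curv}) and (\ref{Z}) give
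\[\tfrac12dX^\flat=\tfrac12\Re(\bar\xi u_iF^i)=-\Re(p\ip\Theta).\]
Skew symmetry supplies the remaining terms.

By (\ref{su4}), $\Lambda_7^2$ consists of the endomorphisms $rI+J_v$, with $r\in\R$ and $v\in\C^3$. Here $I$ is multiplication by $i$ and
\[J_v(\eta,e)=(-\h ve,\ \bar\eta v+\overline{v\times e}).\]
(For $|v|=1$, the K\"ahler forms of $I,J_v,IJ_v$ satisfy $\Phi=\frac12(\om_I^2+\om_{J_v}^2-\om_{IJ_v}^2)$.) Such an element is determined by its value $(ir,v)$ on $(1,0)$. Evaluating commutators on $(1,0)$, we see that $M_X$ acts on $\Lambda^2_7$ by
\begin{equation}\label{M7}
(r,v)\mapsto\big(2\Im\h vp,\ -2irp+\overline{\tilde p\times v}\,\big).
\end{equation}

\subsection{The criterion}

\begin{Th}\label{holonomy}
A structure as in Theorem \ref{main} has holonomy strictly contained in $Spin(7)$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] a non-trivial real linear combination of $F^1$ and $F^2$ vanishes;
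\item[(ii)] it is locally of type II or III, and $\int t^2dx$ is pluriharmonic.
\end{enumerate}
In particular, the holonomy equals $Spin(7)$ for every structure of type IV or VI. It also does for type V, provided that $\delta(\alpha)\ne0$ and $\tau$ does not lie in a geodesic.
\end{Th}

\begin{proof}
\emph{Step 1: the exceptions have smaller holonomy.} In types II and III, the field $U=i(\partial_1-\bar\partial_1)$ preserves $g_\om$, $t$ and $\tau$, and $U\ip F^i=0$. So its horizontal lift is a Killing field. The dual $1$-form is a constant multiple of $t^2d^cx$. Hence the lift is parallel exactly when $\int t^2dx$ is pluriharmonic.

By the list of the fields $Z_i$ in the proof of Theorem \ref{main}, condition (i) holds in three cases. In type I, the form $\theta^1\w\theta^2+\om$ is parallel by (S3). In type III with $s$ or $y$ constant, one of the $X_i^\flat$ is closed, and so parallel.

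The last case is type V with $\delta(\alpha)=0$. After a change of basis and a rotation of $z_1$, we have $\alpha=(\alpha_1,0)$ with $\alpha_1$ real. Put $\om_3=\Im dz_{12}$ and $\phi_i=\Im(\gamma_i\,dw)$. Then (\ref{curv}) and (\ref{curve}) give
\begin{gather*}
F^1=0,\qquad F^2=2\alpha_1\om_3,\\
dV=4\alpha_1\phi_2,\qquad d\phi_2=0,\qquad d\phi_1=2\alpha_1V^{-1}\phi_2\w\phi_1 .
\end{gather*}
So $V^{1/2}\om_3-V^{-1/2}\theta^i\w\phi_i$ is closed. It is the $2$-form of $J_v$ for a unit vector $v\in\C\partial_3$, so it is parallel by (S3).

\smallskip
\emph{Step 2: reduction to linear algebra.} Suppose that (i) fails and the holonomy is proper. The $Z_i$ are holomorphic, so a real ratio between them would be constant. Hence there is an open set on which $p_X\ne0$ for all $X\neq0$. Equivalently,
\begin{equation}\label{H}
a\w b=0\ \Longrightarrow\ |a|\neq|b| .
\end{equation}
By (\ref{trace}) we may also assume that $a\ne0$ there.

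By (S2), $TN$ or $\Lambda^2_7$ has non-zero parallel sections. The Lie derivatives along $\mathfrak t$ act on these as commuting skew maps, and at each point they are given by $-M_X$. So there are two possibilities. Either some non-zero parallel section is killed by every $M_X$, or there are non-zero parallel sections $v_0,v$ and a non-zero $\mu\in\mathfrak t^*$ with
\begin{equation}\label{eigen}
M_Xv_0=\mu(X)\,v,\qquad M_Xv=-\mu(X)\,v_0 .
\end{equation}
In the second case let $X_0$ span $\ker\mu$. By Lemma \ref{ptilde}, we can work at a point where $\tilde p_{X_0}\neq0$. Choose the phase of $u$ so that $\mu=\nu(\xi+\bar\xi)$ with $\nu>0$. Then $X_0$ corresponds to imaginary $\xi$, and therefore
\begin{equation}\label{nonzero}
a+b\ne0,\qquad a+c\neq0\qquad(\text{when }\nu>0).
\end{equation}
In the first case we put $\nu=0$ and work at an arbitrary point of our open set.

Since $b\w c=0$, we can choose the frame $e_1,e_2,e_3$ so that $a,b,c$ lie in $\C^2=e_3^\perp$. Define the antilinear isometry $j$ of $\C^2$ by $je=\overline{e_3\times e}$. Then $\overline{e\times e'}=\h{je}{e'}e_3$ on $\C^2$, and in particular $\h{je}{e'}$ is skew in $e,e'$. In both (\ref{M}) and (\ref{M7}), $M_X$ interchanges $\C^2$ and its orthogonal complement. Taking components, and replacing $(v_0,v)$ by $(v,-v_0)$ if necessary, we may assume in (\ref{eigen}) that $v\in\C^2$ and $v_0\perp\C^2$, both non-zero. When $\nu=0$, we let $v_0$ and $v$ be the two components of the invariant section, so that (\ref{eigen}) holds again.

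\smallskip
\emph{Step 3: there are no parallel sections of $\Lambda^2_7$.} With $v_0=(r,\bar\zeta e_3)$, the coefficients of $\xi$ and $\bar\xi$ in (\ref{eigen}) give
\begin{gather*}
\nu v=-2ira-\zeta ja=2irb+\zeta jc,\\
\h av+\h vb=i\nu r,\qquad -\h v{ja}=\h v{jc}=\nu\zeta .
\end{gather*}
Suppose that $\nu>0$. The first line gives $-2ir(a+b)=\zeta j(a+c)$, so both $r$ and $\zeta$ are non-zero by (\ref{nonzero}). Substituting the first line into the second gives $\nu^2=2(|a|^2+|b|^2)$ and $\nu^2=|a|^2$. This is impossible.

Suppose that $\nu=0$. Then $r=\zeta=0$, so $v\ne0$. Also $v,c\in\C a$ and $\h av=-\h vb$. By (\ref{H}) this forces $a\w b\ne0$, and hence $c=0$. This holds throughout the open set, so $B=0$. Then $m=0$ by (\ref{trace}), and so $\h av=0$. This is again impossible.

\smallskip
\emph{Step 4: parallel vector fields.} With $v_0=(\eta,\bar\zeta e_3)$, equation (\ref{eigen}) becomes
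\begin{gather*}
\nu v=\bar\eta a-\eta c-\zeta jb=\eta a-\bar\eta b+\zeta ja,\\
2\Re\h av=-\h bv-\h vc=\nu\eta,\qquad \h v{ja}=-\h v{jb}=\nu\zeta .
\end{gather*}
Suppose that $\nu>0$. Then $\eta$ is real, $v\in\C(a+b)$, and $\eta(c-b)+\zeta j(a+b)=0$. In particular $\eta\neq0$. If $c\neq b$, then $v$ is orthogonal to $c-b$, hence to both $b$ and $c$, and this gives $\eta=0$. If $c=b$, then $\zeta=0$ and $\nu v=\eta(a-b)$. So $a\w b=0$ and $\Re\h{a+b}{a-b}=0$, contrary to (\ref{H}).

Hence $\nu=0$. Pair the two expressions in the first line with $jb$ and $ja$ respectively. This gives $\bar\eta\h a{jb}=\zeta|b|^2$ and $\bar\eta\h b{ja}=\zeta|a|^2$. Adding, we get $\zeta=0$, and then $\eta=0$ by (\ref{H}). So the parallel field is $v$. The remaining equations say that $v\in i\R a$, that $a\w b=0$, and that $\pi(v+\bar v)=0$.

If $b\equiv0$, the structure is of type II. Where $b\ne0$, the kernel of $\pi$ contains $b^\perp$ and $v$. So $d\tau$ has rank one, and $\Im m=0$ in the notation of subsection \ref{s51}. Then $\ka=0$ by (\ref{kappa}), and since $a\w b=0$ the structure is of type III. In either case the parallel field is pointwise proportional to the lift of $U$, which is a Killing field. So that lift is parallel, and (ii) holds.

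The last assertions follow because $Z_1\w Z_2\ne0$ in types IV and VI, and $b\ne0$ in type V.
\end{proof}

\section{Examples with non-orthogonal generators}\label{s8}

\noindent\textbf{Example 1.} On the set where $R_1+|z_3|^2>0$ and $\Im z_2>0$, take
\[\tau=z_2,\qquad x=\big(4R_1+4|z_3|^2\big)^{1/4},\qquad K=\tfrac15x^5+\tfrac23(\Im z_2)^3 .\]
Then $K_1=x$ and $\det(K_{j\bar k})=x^{-2}\Im z_2$, so this is a solution of type II. The metric is
\[g_\Phi=\frac{|\theta^1+\tau\theta^2|^2}{x^2\Im\tau}+\frac{|dz_1+\bar z_3dz_3|^2}x+x^2\Im\tau\,|d\tau|^2+x^3|dz_3|^2,\]
where $d\theta^1=-2\Im(\tau\,d\tau\w dz_3)$ and $d\theta^2=2\Im(d\tau\w dz_3)$. As $x^3$ is not pluriharmonic, the holonomy equals $Spin(7)$.

\medskip
\noindent\textbf{Example 2.} On the upper half plane, the following are curve data:
\[k=-1,\qquad\alpha=(1,-w),\qquad\beta=(0,-1),\qquad G=-\log\Im w,\qquad V=1 .\]
Here $\gamma=(1,-\bar w)/(\bar w-w)$, so $\tau=-\bar w$ is antiholomorphic. Take $L=L_0(R)+|z_2|^2$ with $L_0'=(4-4e^{-R})^{1/4}$, for $R>0$. This is a solution of type VI, so its holonomy equals $Spin(7)$.

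\medskip
In both examples $\tau$ is an open map, so no basis of $\mathfrak t$ is orthogonal on any open set.

\section{Incompleteness}\label{s9}

\subsection{The flat case}
Singular orbits will be excluded by rescaling them to flat space, so we treat that case first.

\begin{Lemma}\label{flat}
If $g_\Phi$ is flat and the quotient is K\"ahler, then $t$ is locally constant.
\end{Lemma}
\begin{proof}
Suppose that $a\neq0$ on an open set. The bundle $\Lambda^2_7$ has parallel sections, so by Steps 2 and 3 above (\ref{H}) fails at every point. Thus $b,c\in\C a$ and $|b|=|a|$. By (\ref{M}), each $M_X$ preserves the horizontal distribution $\mathcal D=(\C a)^\perp\subset\C^3$, and $M_X^2=-|p|^2$ on $\mathcal D$. On the orthogonal complement of $\mathcal D$, the eigenvalues of $M_X^2$ are $-(|p|\pm|\tilde p|)^2$.

We cannot have $|\tilde p|=2|p|$ for all $\xi$. For then $\tilde p$ would vanish for some $\xi\neq0$, so $|c|=|a|$, and $|p|^2$ and $|\tilde p|^2$ would have the same mean over $|\xi|=1$. Hence for a generic $X$, on some open set, $p\neq0$ and $\mathcal D$ is a whole eigenspace of $M_X^2$. But $M_X$ is parallel in flat space, so $\mathcal D$ is parallel. As $X\perp\mathcal D$, the image of $M_X$ is then orthogonal to $\mathcal D$. This contradicts $p\ne0$.
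\end{proof}

\subsection{A differential inequality}
Let $\Delta=\tr\nabla^2$ be the Laplacian of $g_\Phi$. For an invariant real function $g$, (\ref{Phi}) gives
\begin{equation}\label{lap}
\Delta g=4t^{-2}\big(\square g+2\Re a(g)\big),\qquad g_\Phi(d\rho,dg)=4t^{-2}\Re a(g).
\end{equation}
Put $S=|a|^2+|b|^2$ and $T=t^{-2}S$. These functions do not depend on the choice of $\Theta$ or of the phase of $u$.

\begin{Lemma}\label{bochner}
We have $\Delta T\geq4T^2-8\sqrt T\,|dT|$.
\end{Lemma}
\begin{proof}
From (\ref{dbar}) we compute
\begin{align}
\gr S&=Aa+B^*b-Sa-(m+\bar n)b,\label{gradS}\\
D_bm&=\h{Ab}b-|m|^2-|a|^2|b|^2,\notag\\
D_b\bar n&=\bar a(|b|^2)+|a|^2|b|^2+|m|^2-\bar m\bar n-|b|^2|c|^2 .\notag
\end{align}
The curvature of $D$ has no $(2,0)$-part, because $b\w c=0$. Hence
\[\dv(Aa)=|A|^2+a(\tr A),\qquad\dv(B^*b)=|B|^2+D_b(\overline{\tr B}).\]
Taking the divergence of (\ref{gradS}) and using (\ref{trace}), we find
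\begin{align*}
\square S={}&|A|^2+|B|^2-4\Re a(S)-4\h{Ab}b+3|a|^4+6|a|^2|b|^2+|b|^4\\
&+2|b|^2|c|^2+5|m|^2+|n|^2+6\Re(mn).
\end{align*}
Let $A_0=\h\cdot aa+2\h\cdot bb$. The inequalities $|A-A_0|^2\ge\frac13(\tr(A-A_0))^2$ and $|B-\h\cdot ab|^2\geq0$ read
\begin{align*}
|A|^2&\geq2\h{Aa}a+4\h{Ab}b-|a|^4-4|b|^4-4|m|^2+\tfrac13(4|a|^2+3|b|^2)^2,\\
|B|^2&\geq2\Re\h{B^*b}a-|a|^2|b|^2 .
\end{align*}
By (\ref{gradS}),
\[\h{Aa}a+\Re\h{B^*b}a=\Re a(S)+S|a|^2+|m|^2+\Re(mn).\]
Combining these, we get
\begin{align*}
\square S+2\Re a(S)&\geq\tfrac{28}3|a|^4+15|a|^2|b|^2+|n+4\bar m|^2-13|m|^2\\
&\geq\tfrac{28}3|a|^4+2|a|^2|b|^2 .
\end{align*}
Finally $\square(t^{-2})=t^{-2}(10|a|^2+2|b|^2)$, so
\[t^2\big(\square T+6\Re a(T)\big)=\square S+2\Re a(S)+2(|b|^4-|a|^4)\geq S^2 .\]
By (\ref{lap}) this says that $\Delta T+4g_\Phi(d\rho,dT)\geq4T^2$. The lemma follows, since $|d\rho|^2\le4T$.
\end{proof}

\subsection{The global result}
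In the next theorem the action need not be free or proper.

\begin{Th}\label{complete}
Let $(N^8,\Phi)$ be torsion free, and let $X_1,X_2$ be commuting vector fields preserving $\Phi$. Suppose that on some non-empty open set they are pointwise independent, with K\"ahler quotient. Then the same is true on all of $N^8$. If $N^8$ is complete, then $X_1$ and $X_2$ are parallel, so that $N^8$ is locally the product of $\R^2$ and a Calabi--Yau threefold.
\end{Th}
\begin{proof}
Define $\mathcal J$ by $g_\Phi(\mathcal JY,Y')=\Phi(X_1,X_2,Y,Y')$. Where $X_1\w X_2\ne0$, it vanishes on $\mathfrak t$ and equals $|X_1\w X_2|J$ on $\mathfrak t^\perp$. So by Lemma \ref{integrable} the K\"ahler condition is
\begin{equation}\label{poly}
|X_1\w X_2|^2\,dX_i^\flat(\mathcal J\cdot,\mathcal J\cdot)+dX_i^\flat(\mathcal J^2\cdot,\mathcal J^2\cdot)=0,\qquad i=1,2 .
\end{equation}
By (S1), this identity holds on all of $N$.

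Suppose that $X_1\w X_2$ vanishes at a point $o$. After a change of basis, $X_2(o)=0$. Pull back by the dilations $Y\mapsto\ep Y$ of normal coordinates at $o$, rescale, and let $\ep\to0$. Then $\Phi$ converges smoothly to the flat structure on $\R^8$, and $X_2$ converges to its linear part. The field $X_1$ converges to its linear part if $X_1(o)=0$, and otherwise $\ep X_1$ converges to a non-zero constant field.

The two limits are commuting Killing fields which preserve the flat structure and satisfy (\ref{poly}). They are linearly independent, since a Killing field is determined by its $1$-jet. So they are pointwise independent on a dense open set. By Lemma \ref{flat}, the squared norm of their wedge product is a non-zero constant on an open set. But it is a polynomial which vanishes at the origin. This contradiction proves the first assertion.

Thus $T$ and $\tau$ are smooth functions on $N$. Assume that $N$ is complete, and put $h=(1+T)^{-1/2}$. This function is bounded and $N$ is Ricci-flat. The Omori--Yau maximum principle \cite{CY,Y} therefore gives a sequence of points along which
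\[h\to\inf h,\qquad |dh|\to0,\qquad\liminf\Delta h\ge0 .\]
We have $h^4\Delta T=6|dh|^2-2h\Delta h$ and $h^4\sqrt T|dT|\le2|dh|$. So Lemma \ref{bochner} gives
\[\frac{4T^2}{(1+T)^2}\leq6|dh|^2-2h\Delta h+16|dh| .\]
Passing to the limit along the sequence, we get $\sup T=0$. Hence $a=b=0$, so $t$ is constant and $\tau$ is holomorphic. By (\ref{lap}), $\Im\tau$ is a positive harmonic function on $N$. On a complete manifold of non-negative Ricci curvature such a function is constant \cite{Y}. So $\tau$ is constant and $c=0$. Now (\ref{M}) gives $\nabla X_i=0$.
\end{proof}

\begin{Cor}
Unless $X_1$ and $X_2$ are parallel, a metric of Theorem \ref{main} is not isometric, even locally, to an open subset of a complete Ricci-flat manifold. In particular this applies to all the metrics of holonomy $Spin(7)$ in \cite{F}.
\end{Cor}
\begin{proof}
The universal cover of such a manifold is complete, simply connected and real analytic. So the local Killing fields $X_i$ extend to it \cite{N}, and so does the parallel form $\Phi$. By analyticity the extended fields commute and preserve $\Phi$. Now apply Theorem \ref{complete}.
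\end{proof}

\medskip
\noindent\textbf{Concluding Remarks.} The normal forms of Theorem \ref{main} hold on a dense open set, which determines the structure by analyticity. We have not given normal forms at the remaining points, such as the zeros of $Z_1$ and $Z_2$. Theorem \ref{complete} rules out smooth Ricci-flat completions, but it does not describe the singular metric completions. It would be interesting to know which of these arise as limits of complete or compact $Spin(7)$ manifolds.

\end{document}
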